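\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Le}{{\rm L}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\uf}{\mathfrak{u}}
\newcommand{\wh}{\widehat}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Necessary and sufficient moment conditions\\ for wavelet atoms in higher dimensions}
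\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which sufficiently smooth, compactly supported functions are wavelet atoms in the sense of coorbit theory. The result holds for every irreducibly admissible dilation group $H<{\rm GL}(d,\R)$ and every control weight. The criterion is integrability of the Fourier transform against an explicit density, and it is equivalent to linear conditions on the moments. In particular it yields the optimal number of vanishing moments. For the shearlet group this number is $2$, whereas F\"uhr's general criterion requires $127$.

We also decide when compactly supported atoms exist. This happens precisely if the weight is polynomially bounded and the Lie algebra of $H$ satisfies a simple condition on Jordan decompositions. The condition holds for all algebraic groups. It fails for the three-dimensional groups left open by Currey, F\"uhr and Oussa. By contrast, compactly supported admissible vectors always exist.
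\end{abstract}

\noindent{\small {\bf Keywords:} continuous wavelet transform; coorbit spaces; Banach frames; vanishing moments; shearlets; temperately embedded orbits}

\noindent{\small {\bf AMS Subject Classification:} 42C15; 42C40; 46E35; 22E15}

\section{Introduction}

In dimension one, a good wavelet is easy to recognize. If it has enough smoothness, decay and vanishing moments, then its translates and dilates characterize a whole range of Besov spaces. In higher dimensions one first has to choose a group $H$ of dilations, and each choice leads to its own scale of function spaces. The coorbit theory of Feichtinger and Gr\"ochenig \cite{FeiGr,Gr} treats these scales uniformly. To a control weight $v_0$ on $G=\R^d\rtimes H$ it attaches a space $\A_{v_0}$ of analyzing vectors and a smaller space $\B_{v_0}$ of {\em atoms}. Under every sufficiently fine sampling of $G$, a nonzero atom generates atomic decompositions of the coorbit spaces controlled by $v_0$.

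F\"uhr \cite[Theorem 3.4]{Fu_atom} gave a sufficient condition for membership in $\B_{v_0}$. Suppose that the open dual orbit $\Oo$ of $H$ is {\em strongly temperately embedded} with index $\ell$, and that $v_0$ grows with order $s$ in the translation variable. Then a sufficiently regular function is an atom as soon as its Fourier transform vanishes to an order $t>\ell+s+d+1$ on $\Oo^c$. Two questions remain. How many vanishing moments are really needed? And for which groups is the hypothesis true?

This paper answers both. We associate to $H$ and $v_0$ an explicit density $\Omega$ on $\Oo$ and prove that, for all sufficiently smooth compactly supported $\psi$,
\[
\psi\in\B_{v_0}\iff\psi\in\A_{v_0}\iff\int_{|\xi|\le1}|\wh\psi(\xi)|\,\Omega(\xi)\,d\xi<\infty~.
\]
No embeddedness assumption is made. We then show that strong temperate embeddedness is also {\em necessary} for the existence of compactly supported atoms, and we characterize it in terms of the Lie algebra of $H$.

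\subsection{Nonlinear approximation using shearlet frames}

The shearlet group shows the size of the improvement. The weight in the following theorem controls all spaces $\Le^p(G)$. The proof is given in Subsection \ref{sub:shear}.

\begin{theorem}\label{thm:shear}
Let $H<{\rm GL}(2,\R)$ be the shearlet group, let $v_0=\max(1,\Delta_G^{-1})$, and let $\psi\in C_c^5(\R^2)$. Then $\psi\in\B_{v_0}$ if and only if
\[
\int_\R\psi(x_1,x_2)\,dx_1=\int_\R x_1\psi(x_1,x_2)\,dx_1=0\quad\mbox{for all }x_2\in\R~.
\]
\end{theorem}

By \cite{Gr} and \cite[Proposition 1.1]{Fu_atom}, every such $\psi\neq0$ generates a frame of $\Le^2(\R^2)$ under any sufficiently dense, relatively separated sampling. Moreover, the $n$-term approximation errors of $f\in Co(\Le^p(G))$, $1\le p<2$, in this frame satisfy $\sum_n n^{-p/2}E_n(f)^p<\infty$. In \cite[Section 4.3]{Fu_atom} this conclusion is reached with $127$ vanishing moments. Here and below, optimality refers to membership in $\B_{v_0}$. We do not claim that every frame generator must be an atom.

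\subsection{Earlier work and overview of the paper}

Coorbit theory for general dilation groups was set up in \cite{Fu_coorbit}. After \cite{Fu_atom}, F\"uhr and Raisi Tousi \cite{FuRT} reduced temperate embeddedness to a few comparison estimates, which they verified for abelian and generalized shearlet groups. Currey, F\"uhr and Oussa \cite{CFO} classified the groups in dimension three, and obtained compactly supported atoms for all of them except their family (2.l). They also asked whether compactly supported admissible vectors exist for every group. Other sufficient conditions are known for isotropic dilations \cite{Ul}, for shearlets \cite{DaStTe}, and for general decomposition spaces \cite{Vo}. To our knowledge, no necessary and sufficient criterion was available for general $H$.

Section \ref{sect:prelim} introduces the density $\Omega$ and settles the question on admissible vectors. Section \ref{sect:main} contains the main result, Theorem \ref{thm:main}, together with criteria for functions without compact support. Section \ref{sect:exist} characterizes the groups and weights that have compactly supported atoms. Section \ref{sect:ex} computes the optimal number of vanishing moments for the groups studied in \cite{Fu_atom}, and shows that the family (2.l) has no compactly supported atoms.

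\section{Wavelet atoms and the dual orbit}\label{sect:prelim}

We write $X\preceq Y$ if $X\le CY$ with a constant $C$ independent of the variables, and $X\asymp Y$ if also $Y\preceq X$. The closed unit ball of $\R^d$ is denoted by $B$ and the operator norm by $\|h\|$, and $\|h\|_*=\max(\|h\|,\|h^{-1}\|)$. We use $\wh f(\xi)=\int f(x)e^{-2\pi i\langle x,\xi\rangle}dx$, and $p(D)$ is the differential operator with $\wh{p(D)f}=p\wh f$. For $F\in C^r(\R^d)$ let
\[
|F|_{r,M}=\sup_{\xi\in\R^d,\,|\alpha|\le r}(1+|\xi|)^M|\partial^\alpha F(\xi)|~.
\]

Let $H<{\rm GL}(d,\R)$ be closed, with Lie algebra $\hh$. The group $G=\R^d\rtimes H$ has left Haar measure $|\det h|^{-1}dx\,dh$ and modular function $\Delta_G(x,h)=|\det {\rm Ad}(h)\det h|^{-1}$. We let
\[
\pi(x,h)f=|\det h|^{-1/2}f(h^{-1}(\cdot-x))~,\qquad \W_\psi f(g)=\langle f,\pi(g)\psi\rangle~.
\]
Throughout, $H$ is {\bf irreducibly admissible}: there is an open conull orbit $\Oo=H^T\xi_0$, and the stabilizer of $\xi_0$ is compact. The map $H\ni h\mapsto h^T\xi_0\in\Oo$ is then open and proper, and $H$ has finitely many components. Furthermore,
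\begin{equation}\label{eq:haar}
\begin{split}
\|\W_\psi f\|_2^2&=\|f\|_2^2\int_H|\wh\psi(h^T\xi_0)|^2dh~,\\
\int_{\R^d}F(\xi)\,d\xi&=c\int_HF(h^T\xi_0)\Delta_G(0,h)^{-1}dh
\end{split}
\end{equation}
for $F\ge0$, with a constant $c>0$; see \cite{Fu_coorbit,FuRT,CFO}. A function $\psi\ne0$ is {\bf admissible} if the first integral is finite.

Since any open orbit meets $\Oo$, we have $\xi\in\Oo$ iff the map $L_\xi:\hh\to\R^d$, $X\mapsto X^T\xi$, is onto. Hence $\Oo^c$ is a cone. We put $\delta(\xi)={\rm dist}(\xi,\Oo^c)$. As in \cite{Fu_atom}, $\psi\in\Le^1(\R^d)$ has {\bf vanishing moments of order $t$} if $\wh\psi\in C^t$ and all its derivatives of order $<t$ vanish on $\Oo^c$.

By a {\bf control weight} we mean any continuous submultiplicative function $v_0:G\to[1,\infty)$ with $v_0(g)=\Delta_G(g)^{-1}v_0(g^{-1})$. This includes the control weights of \cite{Fu_atom}. With a compact symmetric neighborhood $U$ of the identity in $G$, we let
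\begin{align*}
\A_{v_0}&=\{\psi\in\Le^2(\R^d):\W_\psi\psi\in\Le^1_{v_0}(G)\}~,\\
\B_{v_0}&=\{\psi\in\Le^2(\R^d):\textstyle\sup_{u\in U}|\W_\psi\psi(\cdot\,u)|\in\Le^1_{v_0}(G)\}~.
\end{align*}
We always write $w(h)=v_0(0,h)$. Viewed as a function on $G$, $w$ is itself a control weight. Note that
\begin{equation}\label{eq:factor}
(y+hz,h)=(y,I)(0,h)(z,I)~.
\end{equation}
If $\psi$ has compact support, then $\sup_{u\in U}|\W_\psi\psi((x,h)u)|$ vanishes unless $x\in RB+RhB$, for some fixed $R$. On this set $v_0\asymp w$, by (\ref{eq:factor}). Thus {\em a compactly supported function lies in $\A_{v_0}$ (resp.\ $\B_{v_0}$) iff it lies in $\A_w$ (resp.\ $\B_w$).}

The next lemma provides a relative invariant, as in the theory of prehomogeneous vector spaces \cite{SaKi}. Our $H$ need not be algebraic, so we construct it directly.

\begin{lemma}\label{lem:Q}
There is a real homogeneous polynomial $Q$ of degree $2d$ with $\Oo=\{Q\neq0\}$ and $Q(h^T\xi)=\Delta_G(0,h)^{-2}Q(\xi)$.
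\end{lemma}
\begin{proof}
Let $Q(\xi)$ be the determinant, in a fixed basis of $\hh\times\R^d$, of the symmetric bilinear form
\[
b_\xi((X,x),(Y,y))=\tr(XY)+\langle X^T\xi,y\rangle+\langle Y^T\xi,x\rangle~.
\]
The form $b_{\lambda\xi}$ is the pullback of $b_\xi$ under $(X,x)\mapsto(X,\lambda x)$, and $b_{h^T\xi}$ is its pullback under $(X,x)\mapsto(hXh^{-1},hx)$. This gives the homogeneity and the transformation law.

If $\xi\notin\Oo$, there is $x\ne0$ orthogonal to $\hh^T\xi$, and $(0,x)$ lies in the radical of $b_\xi$. Now let $\xi\in\Oo$ and let $(X,x)$ lie in the radical. Then $X^T\xi=0$, and testing against $(X,0)$ gives $\tr(X^2)=0$. Since $X$ belongs to the Lie algebra of a compact group, $X=0$. Hence $x\perp\hh^T\xi=\R^d$.
\end{proof}

\begin{corollary}
For every irreducibly admissible $H$ and every nonzero $\rho\in C_c^\infty(\R^d)$, the function $Q(D)\rho$ is admissible.
\end{corollary}
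\begin{proof}
By (\ref{eq:haar}) and Lemma \ref{lem:Q}, $\int_H|\wh\psi(h^T\xi_0)|^2dh$ is a constant multiple of $\int|\wh\psi|^2|Q|^{-1/2}d\xi$. This is finite for $\wh\psi=Q\wh\rho$.
\end{proof}

We now define the central object of the paper.

\begin{definition}
For $h\in H$ with singular values $\sigma_1,\ldots,\sigma_d$, let $T_h=(I+hh^T)^{1/2}$ and
\[
\Lambda(h)=\frac{\det T_h}{|\det h|^{1/2}}=\prod_{j=1}^d(\sigma_j+\sigma_j^{-1})^{1/2}~.
\]
The {\bf density} associated to $H$ and $v_0$ is the continuous function
\[
\Omega(\xi)=\max\{w(h)\Lambda(h):h\in H,\ h^T\xi=\xi_0\}~,\qquad\xi\in\Oo~.
\]
The {\bf moment ideal} $\I$ is the span of all homogeneous complex polynomials $p$ with $\int_B|p|\,\Omega\,d\xi<\infty$.
\end{definition}

Clearly $\I$ is a homogeneous ideal. It is a real analog of the multiplier ideals of complex geometry. We also note that $\Lambda(h^{-1})=\Lambda(h)\ge\|h\|_*^{1/2}$.

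\begin{lemma}\label{lem:Omega}
Let $K\subset\Oo$ and $C\subset H$ be compact.
\begin{enumerate}
\item[(a)] $w(h)\Lambda(h)\asymp\Omega(\xi)$ whenever $h^T\xi\in K$.
\item[(b)] $\Omega(k^T\xi)\asymp\Omega(\xi)$ for $k\in C$, and $\Omega(2\xi)\asymp\Omega(\xi)$.
\item[(c)] If $K$ has nonempty interior, then for all measurable $f\ge0$,
\[
\int_Hw(h)\Lambda(h)\int_{h^{-T}K}f(\xi)\,d\xi\,dh\asymp\int_{\R^d}f\,\Omega\,d\xi~.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
If $h$ is multiplied on either side by an element of a compact set, then $w(h)$ and the singular values of $h$ change by bounded factors. Let $h_0^T\xi=\xi_0$. Then $\{h:h^T\xi\in K\}=h_0C_K$ with the compact set $C_K=\{k:k^T\xi_0\in K\}$. This gives (a), and (c) follows by Fubini's theorem and left invariance. For (b), use $(k^{-1}h_0)^T(k^T\xi)=\xi_0$ and $h_0^T(2\xi)=2\xi_0\in\Oo$.
\end{proof}

By (b) we may fix $\kappa\ge0$ with $\Omega(2^j\xi)\preceq2^{j\kappa}\Omega(\xi)$ for all $j\ge0$. Summation over dyadic shells then shows the following. If $f\ge0$ is homogeneous of degree $\tau\ge0$ and $f\Omega$ is integrable near the origin, then
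\begin{equation}\label{eq:global}
\int_{\R^d}f(\xi)(1+|\xi|)^{-M}\Omega(\xi)\,d\xi<\infty\qquad\mbox{for }M>\tau+d+\kappa~.
\end{equation}
Together with (b), this shows that $\I$ is invariant under $p\mapsto p(k^T\cdot)$ for $k\in H$.

\section{Statement and proof of the main result}\label{sect:main}

\begin{theorem}\label{thm:main}
Let $H$ be irreducibly admissible and let $v_0$ be any control weight. There is $N\in\mathbb{N}$ such that the following are equivalent for all $\psi\in C_c^N(\R^d)$:
\begin{enumerate}
\item[(a)] $\psi\in\B_{v_0}$.
\item[(b)] $\psi\in\A_{v_0}$.
\item[(c)] $\int_B|\wh\psi|\,\Omega\,d\xi<\infty$.
\item[(d)] For every $n\ge0$, the polynomial $\xi\mapsto\int_{\R^d}\langle x,\xi\rangle^n\psi(x)\,dx$ belongs to $\I$.
\end{enumerate}
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d) hold for all compactly supported $\psi\in\Le^2(\R^d)$.
\end{theorem}

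Let $\mathcal{J}_t$ be the ideal of polynomials vanishing to order $t$ on $\Oo^c$. It is homogeneous and finitely generated. By the next corollary, whether $t$ vanishing moments suffice is therefore decided by finitely many integrals.

\begin{corollary}\label{cor:opt}
If $\mathcal{J}_t\subset\I$, every $\psi\in C_c^N(\R^d)$ with vanishing moments of order $t$ is in $\B_{v_0}$. Otherwise some $\psi\in C_c^\infty(\R^d)$ with vanishing moments of order $t$ is not even in $\A_{v_0}$.
\end{corollary}
\begin{proof}
The polynomials in (d) are nonzero multiples of the homogeneous parts of the entire function $\wh\psi$. Since $\Oo^c$ is a cone, $\psi$ has vanishing moments of order $t$ iff they all lie in $\mathcal{J}_t$. This proves the first claim. If $p\in\mathcal{J}_t\setminus\I$ is homogeneous, take $\psi=p(D)\rho$ with $\rho\in C_c^\infty$ and $\int\rho=1$. Then $p$ is a homogeneous part of $\wh\psi$, so (d) fails.
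\end{proof}

Our proof gives no explicit $N$ in general. The second theorem has explicit regularity assumptions, which we have not optimized, and it does not require compact support.

\begin{theorem}\label{thm:suff}
Assume that $v_0(x,I)\preceq(1+|x|)^s$ with $s\ge0$, and let $m>d+2s$ be an integer. Then $\psi\in\B_{v_0}$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\wh\psi$ is a finite sum of products $pF$, with $p\in\I$ and $|F|_{m,M}<\infty$ for some $M>\deg p+d+\kappa$.
\item[(b)] $\int_B\delta^\tau\Omega\,d\xi<\infty$ for some real $\tau>0$, the function $\psi$ has vanishing moments of order $t>\tau$, and $|\wh\psi|_{r,M}<\infty$ for some $r\ge\max\big(t,\frac{t(m+d)}{t-\tau}\big)$ and $M>\tau+d+\kappa$.
\item[(c)] $\psi$ is a Schwartz function, and $\int_{\R^d}|\wh\psi|^q\,\Omega\,d\xi<\infty$ for some $0<q<1$.
\end{enumerate}
\end{theorem}

Under the hypothesis of \cite[Theorem 3.4]{Fu_atom}, one can always take $\tau=\ell$ in (b), see Lemma \ref{lem:compare}. In the examples $\tau$ is far smaller. The value $q=1$ cannot be admitted in (c), see Remark \ref{rem:endpoint}.

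The proofs require five lemmas. We begin with the lower estimate.

\begin{lemma}\label{lem:nec}
If $\psi\in\A_w\cap\Le^1(\R^d)$, then $\wh\psi\,\Omega$ is integrable on every ball $RB$.
\end{lemma}
\begin{proof}
We may assume $\psi\ne0$. Choose a closed ball $K\subset\Oo$ on which $|\wh\psi|$ is bounded from below. The Fourier transform of $\W_\psi\psi(\cdot,h)$ is $|\det h|^{1/2}\wh\psi\,\overline{\wh\psi(h^T\cdot)}$, and so
\[
\|\W_\psi\psi(\cdot,h)\|_1\succeq|\det h|^{1/2}\sup_{h^{-T}K}|\wh\psi|~.
\]
On $RB\cap h^{-T}K$ we have $|T_h\xi|^2=|\xi|^2+|h^T\xi|^2\preceq1$. This set therefore has volume $\preceq1/\det T_h$, whence
\[
\|\W_\psi\psi\|_{\Le^1_w}\succeq\int_Hw(h)\frac{\det T_h}{|\det h|^{1/2}}\int_{RB\cap h^{-T}K}|\wh\psi|\,d\xi\,dh~.
\]
Now apply Lemma \ref{lem:Omega}(c).
\end{proof}

For the matching upper estimate, we say that a measurable function $f\ge0$ {\bf dominates} $F\in C^m(\R^d)$ if
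\[
\max_{|\alpha|\le m}\Big|\partial_\zeta^\alpha F(\xi+S\zeta)\big|_{\zeta=0}\Big|\le\int_Bf(\xi+S\zeta)\,d\zeta
\]
for all $\xi\in\R^d$ and all matrices $S$ with $\|S\|\le1$. Domination is preserved under sums.

\begin{lemma}\label{lem:upper}
Let $v_0$ and $m$ be as in Theorem \ref{thm:suff}, and let $\psi\in\Le^2(\R^d)$. Assume that a single function $f$ with $\int f\Omega\,d\xi<\infty$ dominates all $F_u=\wh{\pi(u)\psi}$, $u\in U$. Then $\psi\in\B_{v_0}$.
\end{lemma}
\begin{proof}
Choose $0<\epsilon\le1$ with $K'=\xi_0+2\epsilon B\subset\Oo$, and let $K=\xi_0+\epsilon B$. Pick $\varphi$ with $\wh\varphi$ smooth and supported in $K$, normalized so that $\W_\varphi$ is isometric. Let $E=\sup_{u\in U}|\W_\varphi(\pi(u)\psi)|$.

Fix $h$ and put $S=\epsilon T_h^{-1}$. Then $\|S\|\le\epsilon$ and $\|h^TS\|\le\epsilon$. In
\[
\W_\varphi(\pi(u)\psi)(x,h)=|\det h|^{1/2}\int F_u(\xi)\overline{\wh\varphi(h^T\xi)}e^{2\pi i\langle x,\xi\rangle}d\xi
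\]
we integrate by parts up to $m$ times along the columns of $S$. The derivatives of $\wh\varphi(h^T\cdot)$ in these directions are bounded uniformly in $h$. Since $h^{-T}K+SB\subset h^{-T}K'$, we obtain
\begin{align*}
E(x,h)&\preceq|\det h|^{1/2}(1+|T_h^{-1}x|)^{-m}\int_{h^{-T}K}\int_Bf(\xi+S\zeta)\,d\zeta\,d\xi\\
&\preceq|\det h|^{1/2}(1+|T_h^{-1}x|)^{-m}\int_{h^{-T}K'}f(\xi)\,d\xi~.
\end{align*}
Write $x=y+hz$ with $y=T_h^{-2}x$ and $z=h^Ty$. Then $|y|^2+|z|^2=|T_h^{-1}x|^2$, so (\ref{eq:factor}) gives $v_0(x,h)\preceq(1+|T_h^{-1}x|)^{2s}w(h)$. Integration over $x$ produces a factor $\det T_h$, because $m-2s>d$. By Lemma \ref{lem:Omega}(c),
\[
\|E\|_{\Le^1_{v_0}}\preceq\int_Hw(h)\Lambda(h)\int_{h^{-T}K'}f\,d\xi\,dh<\infty~.
\]
We finish with the usual convolution argument of coorbit theory. Since $\W_\varphi$ is isometric, we have for $u\in U$
\[
|\W_\psi\psi(gu)|=|\langle\W_\varphi\psi,\W_\varphi(\pi(g)\pi(u)\psi)\rangle|\le\int_GE(g')E(g^{-1}g')\,dg'~.
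\]
By submultiplicativity and symmetry of $v_0$, the right-hand side has $\Le^1_{v_0}$-norm at most $\|E\|^2_{\Le^1_{v_0}}$.
\end{proof}

Parts (b) and (c) of Theorem \ref{thm:suff} use an inequality of Gagliardo--Nirenberg type.

\begin{lemma}\label{lem:GN}
Let $0<q<1$ and $r\ge(m+n)/(1-q)$. For $C^r$-functions $\phi$ on the unit ball $B_n$ of $\R^n$,
\[
\max_{|\alpha|\le m}|\partial^\alpha\phi(0)|\preceq\|\phi\|_{C^r(B_n)}^{1-q}\int_{B_n}|\phi|^q~.
\]
\end{lemma}
\begin{proof}
Assume $\|\phi\|_{C^r(B_n)}=1$, and let $a\in(0,1]$ be the mean of $|\phi|^q$ over $B_n$. On $\lambda B_n$, $0<\lambda\le1$, the function $\phi$ differs from its Taylor polynomial of degree $r-1$ by $O(\lambda^r)$. All quasi-norms on the polynomials of this degree are equivalent. Hence $\lambda^{|\alpha|}|\partial^\alpha\phi(0)|\preceq(\lambda^{-n}a)^{1/q}+\lambda^r$, and
\[
|\partial^\alpha\phi(0)|\preceq\lambda^{-m-n/q}a^{1/q}+\lambda^{r-m}\qquad(|\alpha|\le m)~.
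\]
For $\lambda=a^{1/(r-m)}$ both terms are at most $a$, by the assumption on $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:suff}]
We verify the hypothesis of Lemma \ref{lem:upper}. For $u=(y,k)\in U$ we have
\[
F_u(\xi)=|\det k|^{1/2}e^{-2\pi i\langle y,\xi\rangle}\wh\psi(k^T\xi)~.
\]
All estimates below are uniform in $u$. We use that $1+|\xi+S\zeta|\asymp1+|\xi|$ for $\zeta\in B$ and $\|S\|\le1$.

(a) It suffices to dominate one summand, so let $\wh\psi=pF$. Let $p_1,\ldots,p_l$ be a homogeneous basis of the elements of $\I$ of degree at most $\deg p$. Expanding $p(k^T\cdot)$ in this basis gives $F_u=\sum_ip_iF_{u,i}$ with $|F_{u,i}|_{m,M}\preceq1$. The polynomials $\zeta\mapsto p_i(\xi+S\zeta)$ have bounded degree, so their derivatives at $0$ are $\preceq\int_B|p_i(\xi+S\zeta)|\,d\zeta$. By the Leibniz rule, a multiple of $f=(1+|\xi|)^{-M}\sum_i|p_i|$ dominates $F_u$. By (\ref{eq:global}), $f\Omega$ is integrable.

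(b) The function $F_u$ vanishes to order $t$ on $\Oo^c$, and $|F_u|_{r,M}\preceq1$. Hence $|F_u(\xi)|\preceq\delta(\xi)^t(1+|\xi|)^{-M}$. For $\delta(\xi)\le1$ this is Taylor's formula at a nearest point of $\Oo^c$, and otherwise it is trivial. Apply Lemma \ref{lem:GN} with $q=\tau/t$ to $\phi(\zeta)=F_u(\xi+S\zeta)$, whose $C^r$-norm is $\preceq(1+|\xi|)^{-M}$. It follows that a multiple of $f=\delta^\tau(1+|\xi|)^{-M}$ dominates $F_u$, and (\ref{eq:global}) applies again.

(c) Let $C$ be the projection of $U$ to $H$. Let $V\subset\hh$ be a small closed ball around $0$, near which $\exp$ is a diffeomorphism. For $k\in C$, the functions
\[
B\times V\ni(\zeta,X)\mapsto\wh\psi\big((k\exp X)^T(\xi+S\zeta)\big)
\]
are bounded in every $C^r$-norm, uniformly in $k,\xi,S$, since $\wh\psi$ is a Schwartz function. By Lemma \ref{lem:GN} with $n=d+\dim H$ and the Leibniz rule, $F_u$ is dominated by a multiple of
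\[
f(\xi)=\int_{C\exp V}|\wh\psi(h^T\xi)|^q\,dh~.
\]
Lemma \ref{lem:Omega}(b) gives $\int f\Omega\preceq\int|\wh\psi|^q\Omega<\infty$.
\end{proof}

The last two lemmas pass from the size condition \ref{thm:main}(c) to a factorization as in \ref{thm:suff}(a). This is what allows us to reach the exponent $q=1$ for compactly supported functions.

\begin{lemma}\label{lem:krull}
If $F$ is entire and $\int_B|F|\,\Omega\,d\xi<\infty$, then all homogeneous parts $F^{(n)}$ of $F$ belong to $\I$.
\end{lemma}
\begin{proof}
Consider the Noetherian local ring of convergent power series, with maximal ideal $\mathfrak{m}$. The germs whose product with $\Omega$ is integrable near $0\in\R^d$ form an ideal $\mathcal{N}$. By Lemma \ref{lem:Omega}(b), $\mathcal{N}$ is invariant under the operator $\Theta F=F(2\,\cdot)$. For $l>n$, the germ
\[
\prod_{0\le j<l,\ j\ne n}\frac{\Theta-2^j}{2^n-2^j}\,F\in\mathcal{N}
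\]
is congruent to $F^{(n)}$ modulo $\mathfrak{m}^l$. Krull's intersection theorem gives $\bigcap_l(\mathcal{N}+\mathfrak{m}^l)=\mathcal{N}$. Thus $F^{(n)}\in\mathcal{N}$, and $F^{(n)}\in\I$ by (\ref{eq:global}).
\end{proof}

We use Malgrange's theorem \cite[Chapter VI, Theorem 1.1]{Ma}: {\em an ideal of $C^\infty(\R^d)$ generated by finitely many real analytic functions is closed.}

\begin{lemma}\label{lem:div}
Let $p_1,\ldots,p_l$ be real homogeneous polynomials, and let $\mathcal{E}$ be the ideal they generate in $C^\infty(\R^d)$. For every $m$ there is $r$ with the following property. If $M>0$, $F\in\mathcal{E}$ and $|F|_{r,M+r}<\infty$, then $F=\sum_jp_jF_j$ with $|F_j|_{m,M}<\infty$.
\end{lemma}
\begin{proof}
By Malgrange's theorem $\mathcal{E}$ is a Fr\'echet space, so the surjection $(g_j)_j\mapsto\sum_jp_jg_j$ onto $\mathcal{E}$ is open. Hence there is $r$ such that every compactly supported $f\in\mathcal{E}$ can be written as $\sum_jp_jg_j$ with $\|g_j\|_{C^m(4B)}\preceq\|f\|_{C^r(\R^d)}$.

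Take a smooth partition of unity $1=\sum_{i\ge0}\chi_i(2^{-i}\cdot)$, where $\chi_0$ is supported in $2B$ and $\chi_1=\chi_2=\cdots$ is supported in $\{1/2\le|\xi|\le2\}$. Choose cutoffs $\tilde\chi_0$ and $\tilde\chi_1=\tilde\chi_2=\cdots$, supported in $4B$ and $\{1/4\le|\xi|\le4\}$ respectively, with $\tilde\chi_i\chi_i=\chi_i$.

By homogeneity of the $p_j$, the function $f_i=\chi_iF(2^i\cdot)$ lies in $\mathcal{E}$. Moreover $\|f_i\|_{C^r}\preceq2^{-iM}$. So $f_i=\sum_jp_j\tilde\chi_ig_{ij}$ with $\|g_{ij}\|_{C^m(4B)}\preceq2^{-iM}$. The functions
\[
F_j=\sum_{i\ge0}2^{-i\deg p_j}(\tilde\chi_ig_{ij})(2^{-i}\cdot)
\]
have the required properties, since the supports of the summands have bounded overlap.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\psi$ has compact support, we may replace $v_0$ by $w$. The implication (a)$\Rightarrow$(b) is trivial, (b)$\Rightarrow$(c) is Lemma \ref{lem:nec}, and (c)$\Rightarrow$(d) is Lemma \ref{lem:krull}.

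If $\I=\{0\}$, then (d) forces $\psi=0$. Otherwise choose homogeneous generators $p_1,\ldots,p_l$ of $\I$. They can be taken real, as $\I$ is closed under conjugation. Let $m=d+1$, let $M>\max_j\deg p_j+d+\kappa$ be an integer, take $r$ from Lemma \ref{lem:div}, and put $N=M+r$.

Assume that $\psi\in C_c^N$ satisfies (d). The Taylor series of $\wh\psi$ converges in $C^\infty(\R^d)$ and its terms lie in $\I$, so $\wh\psi\in\mathcal{E}$ by Malgrange's theorem. Also $|\wh\psi|_{r,N}<\infty$. Lemma \ref{lem:div} yields $\wh\psi=\sum_jp_jF_j$ with $|F_j|_{m,M}<\infty$. Theorem \ref{thm:suff}(a), with $s=0$, gives $\psi\in\B_w$.
\end{proof}

\section{Deciding strong temperate embeddedness}\label{sect:exist}

We recall the hypothesis of \cite{Fu_atom}. Let
\[
A(\xi)=\min\Big(\frac{\delta(\xi)}{1+\sqrt{|\xi|^2-\delta(\xi)^2}},\frac1{1+|\xi|}\Big)~,\qquad
\Phi_\ell(h)=\int_{\R^d}A(\xi)^\ell A(h^T\xi)^\ell d\xi~.
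\]
The orbit $\Oo$ is {\bf strongly $(s,w_0)$-temperately embedded with index $\ell$} if $\Phi_\ell$ is continuous and, for a compact neighborhood $C$ of the identity in $H$,
\[
\int_H\sup_{k\in C}\Phi_\ell(hk)\;w_0(h)|\det h|^{-1/2}(1+\|h\|)^{2(s+d+1)}dh<\infty~.
\]
We work with $\varrho(\xi)=1+|\xi|+\delta(\xi)^{-1}$, which satisfies $\varrho^{-2}\le A\le2\varrho^{-1}$. Since $\Oo^c$ is $H^T$-invariant, $\varrho(h^T\xi)\le\|h\|_*\varrho(\xi)$.

Every real matrix has a unique real Jordan decomposition $X=X_{\rm ell}+X_{\rm hyp}+X_{\rm nil}$ into commuting parts. The elliptic part is semisimple with imaginary spectrum, the hyperbolic part is diagonalizable over $\R$, and the last part is nilpotent. The decisive condition on $H$ is the following:
\begin{center}
(J)\quad If $X\in\hh$ and $X_{\rm hyp}^T\xi=0$ for some $\xi\in\Oo$, then $X_{\rm hyp}=0$.
\end{center}
We call $w$ {\bf polynomially bounded} if $w(h)\preceq\|h\|_*^a$ for some $a>0$.

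\begin{theorem}\label{thm:exist}
For every irreducibly admissible $H$ and every control weight $v_0$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\A_{v_0}$ contains a nonzero compactly supported function.
\item[(b)] $\B_{v_0}$ contains a nonzero function in $C_c^\infty(\R^d)$.
\item[(c)] $\int_B\delta^\tau\Omega\,d\xi<\infty$ for some $\tau>0$.
\item[(d)] $\Oo$ is strongly $(s,w)$-temperately embedded, for one (equivalently, every) $s\ge0$.
\item[(e)] $w$ is polynomially bounded and $H$ satisfies {\rm (J)}.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $H$ be abelian, or assume that $\hh$ contains the semisimple part of each of its elements, as is the case for every algebraic group. Then (a)--(d) hold for all polynomially bounded $w$.
\end{corollary}
\begin{proof}
Let $X\in\hh$ and $\xi\in\Oo$ with $X_{\rm hyp}^T\xi=0$. In the abelian case $X_{\rm hyp}$ commutes with $\hh$, so $X_{\rm hyp}^T$ annihilates $\hh^T\xi=\R^d$. In the second case $X'=X_{\rm ell}+X_{\rm hyp}\in\hh$, and the curve $\exp(uX')^T\xi$, $u\in\R$, is bounded. Along it, $Q$ is a bounded exponential function of $u$, hence constant. The curve thus stays in a compact subset of $\Oo$. By properness $\exp(uX')$ is bounded, and $X_{\rm hyp}=0$.
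\end{proof}

The proof of the theorem passes through the growth condition
\begin{equation}\label{eq:T}
\|h\|_*\preceq\varrho(h^T\xi_0)^a\qquad\mbox{for some }a>0~,
\end{equation}
which was introduced as a sufficient condition in \cite{FuRT}. We need two facts from semialgebraic geometry \cite[Section 2.6]{BCR}. A real-valued semialgebraic function on a half-line grows at most polynomially. And if $f_1,f_2$ are continuous semialgebraic functions on $B$ with the same zeros, then $|f_2|^a\preceq|f_1|$ for some $a>0$ (\L ojasiewicz inequality).

\begin{lemma}\label{lem:compare}
If $w\le w_0$ and $\Oo$ is strongly $(s,w_0)$-temperately embedded with index $\ell$, then $\int_B\delta^\ell\Omega\,d\xi<\infty$.
\end{lemma}
\begin{proof}
For a closed ball $K\subset\Oo$ we have $\Phi_\ell(h)\succeq\int_{h^{-T}K}A^\ell d\xi$. Also $\Lambda(h)\le|\det h|^{-1/2}(1+\|h\|)^d$. Lemma \ref{lem:Omega}(c) gives $\int A^\ell\Omega\,d\xi<\infty$, and $A\asymp\delta$ on $B$.
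\end{proof}

\begin{lemma}\label{lem:poly}
If $\I\ne\{0\}$, then (\ref{eq:T}) holds and $w$ is polynomially bounded.
\end{lemma}
\begin{proof}
Let $0\ne p\in\I$ be homogeneous of degree $n$. Give $\hh$ the Hilbert--Schmidt norm and put $\sigma(\xi)=\min_{|x|=1}\|L_\xi^*x\|$. This function is semialgebraic and $1$-Lipschitz, and its zero set is $\Oo^c$.

Let $\xi\in\Oo$ with $|\xi|\le1/2$, and let $|\eta-\xi|\le\sigma(\xi)/2$. On the segment $\gamma(u)=\xi+u(\eta-\xi)$, $0\le u\le1$, we have $\sigma\ge\sigma(\xi)/2$. The solution $X(u)\in\hh$ of $X(u)^T\gamma(u)=\eta-\xi$ with least norm is therefore continuous in $u$ and has norm at most $1$. Solve $k'=kX$, $k(0)=I$, in $H$. Then $\|k(1)\|_*\le3$. Both $k^T\xi$ and $\gamma$ solve $y'=X^Ty$ with $y(0)=\xi$, so $\eta=k(1)^T\xi$. Lemma \ref{lem:Omega}(b) now gives $\Omega(\eta)\asymp\Omega(\xi)$.

The integral of $|p|$ over any ball of radius $\lambda$ is $\succeq\lambda^{d+n}$, since the top-order terms of $p(\xi+\lambda\,\cdot)$ are $\lambda^np$. Hence
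\[
\Omega(\xi)\sigma(\xi)^{d+n}\preceq\int_B|p|\,\Omega<\infty~.
\]
By the \L ojasiewicz inequality, $\Omega$ is bounded on $\frac12B$ by a multiple of a negative power of $\delta$. Dyadic rescaling yields $\Omega\preceq\varrho^a$ on all of $\Oo$, for some $a>0$. At $\xi=h^T\xi_0$ this gives
\[
w(h^{-1})\|h\|_*^{1/2}\le\Omega(h^T\xi_0)\preceq\varrho(h^T\xi_0)^a\preceq\|h\|_*^a~.
\]
Both claims follow, because $w\ge1$.
\end{proof}

For the next step we use two facts on real algebraic groups.
\begin{enumerate}
\item[(i)] (Chevalley, see \cite[\S7]{Bo}.) The Lie algebra of a connected Lie subgroup of ${\rm GL}(d,\R)$ and that of its Zariski closure have the same derived algebra.
\item[(ii)] (Mostow \cite{Mo1,Mo2}.) An open subgroup of a real algebraic group can be written as $K\exp(\pf)\exp(\uf)$, with Lie algebra $\kf\oplus\pf\oplus\uf$. Here $\uf$ is the Lie algebra of the unipotent radical. For a suitable inner product, $K$ is a compact group of orthogonal matrices with Lie algebra $\kf$, the elements of $\pf$ are symmetric, and $K\exp(\pf)$ is a self-adjoint subgroup with Lie algebra $\kf\oplus\pf$.
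\end{enumerate}
For $g=k\exp(Y)\exp(Z)$ as in (ii), we have
\begin{equation}\label{eq:mostow}
\|Y\|\preceq1+\log\|g\|_*~,\qquad\|Z\|\preceq\|g\|_*^{2d}~.
\end{equation}
Indeed, split the invariant flag $\uf^j\R^d$ orthogonally. Then $(k\exp Y)^{\pm1}$ is the block diagonal part of $g^{\pm1}$. This bounds $\exp Y$ and $\exp Z$, and $Z$ is a polynomial in $\exp Z$ of degree less than $d$.

\begin{proposition}\label{prop:J}
Condition (\ref{eq:T}) is equivalent to {\rm (J)}.
\end{proposition}
\begin{proof}
Assume (\ref{eq:T}), and let $X\in\hh$ and $\xi\in\Oo$ with $X_{\rm hyp}^T\xi=0$. Then $\xi(u)=\exp(uX)^T\xi$ grows at most polynomially as $u\to\pm\infty$. By Lemma \ref{lem:Q}, $Q(\xi(u))$ is an exponential function of $u$, so it is constant. The mean value theorem gives $|Q(\eta)|\preceq\delta(\eta)|\eta|^{2d-1}$. Hence $\varrho(\xi(u))$ grows at most polynomially. By (\ref{eq:T}) so does $\|\exp(uX)\|_*$, which means $X_{\rm hyp}=0$.

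Conversely, assume (J). Let $\Gamma$ be the identity component of $H^T$, with Lie algebra $\gf$. Since $\Gamma$ has finite index, it suffices to bound $\|\gamma\|_*$ by a power of $\varrho(\gamma\xi_0)$ for $\gamma\in\Gamma$. Let $\bar\Gamma$ be the identity component of the real Zariski closure of $\Gamma$, with Lie algebra $\bar\gf$, and let $\uf$ be the Lie algebra of its unipotent radical.

{\em Step 1: Lifts of polynomial size.} The group $\bar\Gamma$ preserves the line $\R Q$. Hence it preserves $\Oo$ and its component $\Oo_0=\Gamma\xi_0$. The function
\[
\nu(\xi)=\min\{\|g\|_*:g\in\bar\Gamma,\ g\xi_0=\xi\}
\]
is semialgebraic on $\Oo_0$, and it is bounded on the compact sets $\{\xi\in\Oo_0:\varrho(\xi)\le R\}$. Its supremum over these sets is a semialgebraic function of $R$. Thus $\nu\preceq\varrho^a$ for some $a>0$.

{\em Step 2: The stabilizer.} Let $\Sigma$ be the stabilizer of $\xi_0$ in $\bar\Gamma$, with Lie algebra $\mathfrak{s}$. Then $\bar\Gamma=\Gamma\Sigma$ and $\bar\gf=\gf+\mathfrak{s}$. Write $\Sigma=K_\Sigma\exp(\pf_\Sigma)\exp(\uf_\Sigma)$ as in (ii). By (i), $[\mathfrak{s},\mathfrak{s}]$ lies in the Lie algebra of the compact group $\Gamma\cap\Sigma$, so it consists of elliptic matrices.

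The brackets of $\mathfrak{s}$ with $\uf_\Sigma$ are also nilpotent, and those of $\kf_\Sigma$ with $\pf_\Sigma$ are also symmetric. Hence they vanish. For $Y_1,Y_2\in\pf_\Sigma$, the matrix $R=[Y_1,Y_2]\in\kf_\Sigma$ satisfies $\tr R^2=\tr(Y_1[Y_2,R])=0$, so $R=0$. Therefore $\mathfrak{z}=\pf_\Sigma\oplus\uf_\Sigma$ is central in $\mathfrak{s}$.

{\em Step 3: A homomorphism.} By (i), $\Gamma$ contains the commutator group of $\bar\Gamma$. So $\Gamma K_\Sigma$ is a closed normal subgroup. The homomorphism $\exp:\mathfrak{z}\to\bar\Gamma/\Gamma K_\Sigma$ is onto, since $\bar\Gamma=\Gamma\Sigma$. It is also injective. Indeed, $\Gamma K_\Sigma\cap\Sigma=(\Gamma\cap\Sigma)K_\Sigma$ is compact, whereas $\exp(\mathbb{Z}Z)$ is unbounded for $0\ne Z\in\mathfrak{z}$. Inverting this isomorphism, we obtain a continuous homomorphism
\[
\theta=(\theta_1,\theta_2):\bar\Gamma\to\pf_\Sigma\oplus\uf_\Sigma
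\]
that vanishes on $\Gamma K_\Sigma$ and satisfies $\theta(\exp Z)=Z$ on $\mathfrak{z}$.

{\em Step 4: $d\theta_1$ vanishes on $\uf$.} The self-adjoint algebra $\mathfrak{r}=\kf_\Sigma+\pf_\Sigma$ acts completely reducibly on $\uf$. So $\uf$ is the sum of $[\mathfrak{r},\uf]$, on which $d\theta$ vanishes, and of the elements commuting with $\mathfrak{r}$. Let $Z\in\uf$ commute with $\mathfrak{r}$, and write $Z=X+R+Y'+Z'$ with $X\in\gf$, $R\in\kf_\Sigma$, $Y'\in\pf_\Sigma$, $Z'\in\uf_\Sigma$. Then $d\theta_1(Z)=Y'$, and
\[
X=-R-Y'+(Z-Z')~.
\]
The three summands commute, by Step 2. The last one is nilpotent, because $Z'$ is nilpotent and preserves the flag $\uf^j\R^d$, while $Z$ acts trivially on its quotients. Hence $X_{\rm hyp}=-Y'$. Since $X^T\in\hh$ and $Y'\xi_0=0$, condition (J) gives $Y'=0$.

{\em Step 5: Conclusion.} Let $\gamma\in\Gamma$. By Step 1 there is $g\in\bar\Gamma$ with $g\xi_0=\gamma\xi_0$ and $\|g\|_*\preceq\varrho(\gamma\xi_0)^a$. Decompose $g=k\exp(Y)\exp(Z)$ in $\bar\Gamma$ according to (ii). Then $\theta(g)=d\theta(Y)+d\theta(Z)$, so Step 4 and (\ref{eq:mostow}) yield
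\[
\|\theta_1(g)\|\preceq1+\log\|g\|_*~,\qquad\|\theta_2(g)\|\preceq\|g\|_*^{2d}~.
\]
We have $g^{-1}\gamma\in\Sigma$ and $\theta(g^{-1}\gamma)=-\theta(g)$. Therefore
\[
g^{-1}\gamma\in K_\Sigma\exp(-\theta_1(g))\exp(-\theta_2(g))~.
\]
As $\theta_2(g)$ is nilpotent, $\|g^{-1}\gamma\|_*$ is bounded by a multiple of a fixed power of $\|g\|_*$. The same then holds for $\|\gamma\|_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Condition (d), for any one $s$, implies (c) by Lemma \ref{lem:compare}. Assume (c). Since $|Q|\preceq\delta$ on $B$, Theorem \ref{thm:main} shows that $Q(D)^n\rho\in\B_{v_0}$ for $n\ge\tau$ and $\rho\in C_c^\infty$. This gives (b), which implies (a). If (a) holds, then $\I\neq\{0\}$ by the last sentence of Theorem \ref{thm:main}. Lemma \ref{lem:poly} and Proposition \ref{prop:J} then give (e).

Finally assume (e), so that (\ref{eq:T}) holds. The passage from here to (d) is due to \cite{FuRT}, and we include a short argument. For $\xi=k^T\xi_0$ we have
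\[
\|h\|_*\le\|k\|_*\|kh\|_*\preceq(A(\xi)A(h^T\xi))^{-a}~.
\]
Since $A^{d+1}$ is integrable, $\Phi_\ell$ is continuous for $\ell>d$, and $\Phi_\ell(h)\preceq\|h\|_*^{-(\ell-d-1)/a}$. The local maximum function obeys the same bound. By (\ref{eq:haar}), the function $\Delta_G(0,h)^{-1}(1+|h^T\xi_0|)^{-d-1}$ is integrable on $H$. Hence so is $\|h\|_*^{-n}$ for large $n$. Thus (d) holds for every $s$, with $\ell$ large enough.
\end{proof}

\section{Examples}\label{sect:ex}

In each of the first three subsections we find an integer $t$ with $\I=\mathcal{J}_t$. By Theorem \ref{thm:main}, a function in $C_c^N(\R^d)$ is then an atom {\em if and only if} it has vanishing moments of order $t$. In each case the smallest value of the parameter $\beta$ gives a weight that is, on the relevant region, the control weight $\max(1,\Delta_G^{-1})$ of the spaces $\Le^p(G)$, and hence the same ideal $\I$.

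\subsection{Similitude groups}

Let $H=\R^+\cdot SO(d)$, or $H=\R\setminus\{0\}$ if $d=1$. For $r=\|h\|$ let $w(h)=\max(r^\beta,r^{d-\beta})$, with $\beta\ge d$. If $h^T\xi=\xi_0$ and $|\xi_0|=1$, then $r=|\xi|^{-1}$. Thus $\Omega(\xi)\asymp|\xi|^{-\beta-d/2}$ on $B$, and $t$ is the least integer with
\[
t>\beta-d/2~.
\]
For $\beta=d$ this reads $t>d/2$, in place of $t>\frac{11}2d+3$ in \cite[Theorem 1.2]{Fu_atom}.

\subsection{Diagonal groups}

Let $H$ consist of all invertible matrices $h={\rm diag}(a_1,\ldots,a_d)$, and let $w(h)=\prod_j\max(|a_j|^\beta,|a_j|^{1-\beta})$ with $\beta\ge1$. Then $\Omega(\xi)\asymp\prod_j|\xi_j|^{-\beta-1/2}$ on $B$. So $\I$ is generated by $(\xi_1\cdots\xi_d)^t$, where $t$ is the least integer with
\[
t>\beta-1/2~.
\]
Unlike the index obtained in \cite[Section 4.2]{Fu_atom}, this does not grow with the dimension.

\subsection{Shearlet groups}\label{sub:shear}

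For $c\in\R$ let $H_c$ consist of the matrices $h=\left(\begin{smallmatrix}a&b\\0&a^c\end{smallmatrix}\right)$ with $a\ne0$, where $a^c={\rm sign}(a)|a|^c$. Here $\Oo=\{\xi_1\ne0\}$ and $\Delta_G(0,h)=a^{-2}$. Let $w(h)=\max(|a|^\beta,|a|^{2-\beta})$ with $\beta\ge2$, and let $\xi_0=(1,0)^T$. The equation $h^T\xi=\xi_0$ means $h^{-1}=\left(\begin{smallmatrix}\xi_1&\xi_2\\0&\xi_1^c\end{smallmatrix}\right)$. Hence
\begin{equation}\label{eq:shear}
\Omega(\xi)=\max(|\xi_1|^{-\beta},|\xi_1|^{\beta-2})\left(\frac{1+|\xi|^2+|\xi_1|^{2c}+|\xi_1|^{2+2c}}{|\xi_1|^{1+c}}\right)^{1/2}.
\end{equation}
On $B$ this is $\asymp|\xi_1|^{-\beta-(1+|c|)/2}$. So $\I$ is generated by $\xi_1^t$, where $t$ is the least integer with
\[
t>\beta+(|c|-1)/2~.
\]

\begin{proof}[Proof of Theorem \ref{thm:shear}]
Here $c=1/2$ and $\beta=2$. The last inequality reads $t>7/4$, so $\I$ is generated by $\xi_1^2$. Necessity now follows from Theorem \ref{thm:main}. Conversely, the two moment conditions give $\psi=\partial_1^2\rho$ with $\rho\in C_c^5(\R^2)$, and so $|\wh\rho|_{3,5}<\infty$. By (\ref{eq:shear}) we may take $\kappa=3/4$. Theorem \ref{thm:suff}(a) applies with $s=0$, $m=3$ and $M=5>2+2+3/4$.
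\end{proof}

\begin{remark}\label{rem:endpoint}
Theorem \ref{thm:suff}(c) is false for $q=1$. In particular, Theorem \ref{thm:main} does not extend to all Schwartz functions.

To see this, take $H_1$ with the control weight $v_0=w=e^{|b/a|}\max(1,a^2)$. Let $\wh\varphi\ne0$ be smooth and supported in $K=\xi_0+\frac1{10}B$. Put
\[
\wh\varphi_n(\xi)=e^{in^2|\xi|^2}\wh\varphi(\xi)~,\qquad
h_n^{-1}=\begin{pmatrix}1/n&1\\0&1/n\end{pmatrix},\qquad
\psi=\sum_{n\ge1}\frac{\pi(0,h_n)\varphi_n}{n^2w(h_n)}~.
\]
The sets $h_n^{-T}K$ are uniformly bounded and $w(h_n)=n^2e^n$, so $\psi$ is a Schwartz function. Since $\Lambda(h_n)\asymp|\det h_n|^{1/2}$, Lemma \ref{lem:Omega}(a) gives $\int|\wh\psi|\,\Omega\preceq\sum_nn^{-2}<\infty$.

On $h_n^{-T}K$ the slope $\xi_2/\xi_1$ is within $1/9$ of $n$. Hence, for a small neighborhood $V$ of $I$, the sets $h_nV$ are disjoint, and only the $n$th term contributes to $\W_\varphi\psi$ on $\R^2\times h_nV$. For $k\in V$, the function $\W_\varphi\varphi_n(\cdot,k)$ has $\Le^2$-norm $\asymp1$. Its $\Le^\infty$-norm is $\preceq n^{-2}$, because the inverse Fourier transform of $e^{in^2|\xi|^2}$ has constant modulus $\asymp n^{-2}$. So its $\Le^1$-norm is $\succeq n^2$, and $\|\W_\varphi\psi\|_{\Le^1_w}\succeq\sum_n1=\infty$.

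Now $\varphi\in\A_w$ by Theorem \ref{thm:suff}(c), and the matrix coefficient of any two elements of $\A_w$ lies in $\Le^1_w(G)$ \cite[Section 4]{FeiGr}. Thus $\psi\notin\A_w$.
\end{remark}

\subsection{Groups without compactly supported atoms}

The group
\[
H=\left\{a\begin{pmatrix}1&b&u\\0&e^u&0\\0&0&1\end{pmatrix}:a\ne0,\ b,u\in\R\right\}
\]
is closed, and its dual action on $\{\xi_1\ne0\}$ is free and transitive. So it is irreducibly admissible. It belongs to the family (2.l) of \cite[Section 2]{CFO}. In terms of the matrix units $E_{ij}$, the Lie algebras of that family are spanned by
\[
E_{12}~,\qquad X=E_{22}-\nu_1E_{13}~,\qquad I+\nu_2E_{13}\qquad(\nu_1\ne0,\ \nu_2\in\R)~.
\]
For each of them, $\xi_0=(1,0,0)^T$ satisfies $\hh^T\xi_0=\R^3$, so $\xi_0\in\Oo$. But $X_{\rm hyp}=E_{22}\neq0$ and $E_{22}^T\xi_0=0$. Thus (J) fails, and Theorem \ref{thm:exist} yields the following.

\begin{corollary}
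Let $H<{\rm GL}(3,\R)$ be irreducibly admissible, with identity component in the family (2.l). Then $\Oo$ is not strongly temperately embedded for any control weight, and no nonzero compactly supported $\psi\in\Le^2(\R^3)$ satisfies $\W_\psi\psi\in\Le^1(G)$.
\end{corollary}

For the last claim, note that $|\W_\psi\psi|$ is invariant under inversion. So $\W_\psi\psi\in\Le^1(G)$ is equivalent to $\psi\in\A_{v_0}$ with $v_0=\max(1,\Delta_G^{-1})$. Together with the main theorem of \cite{CFO}, the corollary shows that up to conjugacy these are the only groups in dimension three for which (J) fails.

\begin{thebibliography}{99}
\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, {\em Real Algebraic Geometry}, Springer, 1998.
\bibitem{Bo} A.~Borel, {\em Linear Algebraic Groups}, 2nd ed., Springer, 1991.
\bibitem{CFO} B.~Currey, H.~F\"uhr and V.~Oussa, A classification of continuous wavelet transforms in dimension three, {\em Appl. Comput. Harmon. Anal.} 46 (2019); arXiv:1610.07739.
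\bibitem{DaStTe} S.~Dahlke, G.~Steidl and G.~Teschke, Shearlet coorbit spaces: compactly supported analyzing shearlets, traces and embeddings, {\em J. Fourier Anal. Appl.} 17 (2011), 1232--1255.
\bibitem{FeiGr} H.~G.~Feichtinger and K.~Gr\"ochenig, Banach spaces related to integrable group representations and their atomic decompositions I, {\em J. Funct. Anal.} 86 (1989), 307--340.
\bibitem{Fu_coorbit} H.~F\"uhr, Coorbit spaces and wavelet coefficient decay over general dilation groups, {\em Trans. Amer. Math. Soc.} 367 (2015), 7373--7401.
\bibitem{Fu_atom} H.~F\"uhr, Vanishing moment conditions for wavelet atoms in higher dimensions, {\em Adv. Comput. Math.} 42 (2016); arXiv:1303.3135.
\bibitem{FuRT} H.~F\"uhr and R.~Raisi Tousi, Simplified vanishing moment criteria for wavelets over general dilation groups, with applications to abelian and shearlet dilation groups, {\em Appl. Comput. Harmon. Anal.} 43 (2017); arXiv:1407.0824.
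\bibitem{Gr} K.~Gr\"ochenig, Describing functions: atomic decompositions versus frames, {\em Monatsh. Math.} 112 (1991), 1--42.
\bibitem{Ma} B.~Malgrange, {\em Ideals of Differentiable Functions}, Oxford University Press, 1966.
\bibitem{Mo1} G.~D.~Mostow, Self-adjoint groups, {\em Ann. of Math.} 62 (1955), 44--55.
\bibitem{Mo2} G.~D.~Mostow, Fully reducible subgroups of algebraic groups, {\em Amer. J. Math.} 78 (1956), 200--221.
\bibitem{SaKi} M.~Sato and T.~Kimura, A classification of irreducible prehomogeneous vector spaces and their relative invariants, {\em Nagoya Math. J.} 65 (1977), 1--155.
\bibitem{Ul} T.~Ullrich, Continuous characterizations of Besov--Lizorkin--Triebel spaces and new interpretations as coorbits, {\em J. Funct. Spaces Appl.} (2012).
\bibitem{Vo} F.~Voigtlaender, Structured, compactly supported Banach frame decompositions of decomposition spaces, arXiv:1612.08772.
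\end{thebibliography}
\end{document}
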